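\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\cut}{\mathrm{cut}}
\DeclareMathOperator*{\res}{Res}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{RHproblem}[theorem]{RH problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Riemann--Hilbert Problem for Periodic NLS]{A Direct Derivation of the Riemann--Hilbert Problem \\ for the Nonlinear Schr\"odinger Equation with \\ Periodic Initial Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Deconinck, Fokas, and Lenells showed that an $x$-periodic solution of the nonlinear Schr\"odinger (NLS) equation can be recovered from a Riemann--Hilbert (RH) problem which involves only the initial datum. Their proof starts from the unified transform on an interval and then eliminates the unknown boundary values. We give a short, self-contained proof in which these values never appear. The solution of the RH problem is written down at once, in terms of the fundamental solution of the Lax pair and an eigenvector of the monodromy matrix. The jump and residue conditions reduce to $2\times 2$ algebra, and the behavior at infinity follows from one contraction argument for a scalar Riccati equation. The focusing and defocusing cases are treated together, and infinitely many poles are allowed. We also correct the reconstruction formula at the two points $(x,t)=(0,0)$ and $(L,0)$, where it holds in only three of the four quadrants.
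\end{abstract}

\maketitle

\section{Introduction}
For an integrable equation on the line, inverse scattering reduces the initial value problem to a Riemann--Hilbert (RH) problem determined by the initial datum. On the circle, the classical tool is instead finite-gap integration \cite{BBEIM1994}, which for general data leads to surfaces of infinite genus. In 2021, Deconinck, Fokas, and Lenells \cite{DFL2021}, and in greater detail Fokas and Lenells \cite{FL2021}, obtained for the NLS equation on the circle an RH problem of the same kind as on the line: its data are computed from the initial datum, and $x$ and $t$ enter only through explicit exponentials.

Their proof is based on the unified transform \cite{F1997}. It begins with the RH problem of Fokas and Its \cite{FI2004} on an interval, which is built from four eigenfunctions and depends, through two spectral functions $A$ and $B$, on unknown boundary values up to a final time. A first transformation leaves only the ratio $B/A$. A second replaces this ratio by a function of the initial datum, with the help of the global relation. The intermediate problems have poles of their own, which eventually cancel. The same strategy has since been applied to the Camassa--Holm and short pulse equations \cite{BKSZ2025, KST2026}. This raises two questions:
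\begin{enumerate}[$-$]
\item Since $A$ and $B$ are absent from the final problem, can they be avoided altogether?
\item What is the solution of the final problem, in terms of the Lax pair?
\end{enumerate}

We answer the second question, and thereby the first. Let $\Psi$ be the solution of the Lax pair which equals $I$ at $(x,t)=(0,0)$. The solution of the RH problem is
\begin{align}\label{idea}
m(x,t,k)=\Psi(x,t,k)\,C(k)\,e^{i(kx+2k^2t)\sigma_3},
\end{align}
where $C$ is an explicit matrix, chosen so that in each quadrant one column of $\Psi C$ is a Floquet solution. Since $\Psi$ is entire in $k$, the jumps and poles of $m$ are those of $C$, and they can be read off. It remains to estimate a single Floquet solution for large $k$. The ratio of its components is, at each fixed time, a small periodic solution of a Riccati equation in $x$, and we find it by contraction. The $t$-part of the Lax pair then contributes only a scalar linear equation. Apart from this contraction, the proof uses only basic facts on linear differential equations and analytic functions. No result of \cite{DFL2021, FL2021, FI2004} is needed.

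The ingredients have a long history. The Riccati equation is the standard source of large $k$ expansions \cite{FT1987}. Floquet solutions were used to set up other RH problems for periodic potentials by McLaughlin and Nabelek \cite{MN2021} for Hill's operator, and by Biondini and Zhang \cite{BZ2023} and Biondini, Kova\v{c}i\v{c}, Tovbis, Wolski, and Zhang \cite{BKTWZ2025} for NLS. The entire solution $\Psi$ plays a central role in the work of Bilman and Miller \cite{BM2019} on the line. Closest to our algebra is the paper of Shepelsky, Karpenko, Bogdanov, and Prilepsky \cite{SKBP2024}. Taking the RH problem of \cite{DFL2021, FL2021} as their starting point, they express its data through the monodromy matrix and record identities of the type (\ref{identities}) below. Our contribution is to prove the theorem from the formula (\ref{idea}).

We obtain all of \cite[Theorem 2.1]{DFL2021}, without its assumption that the number of poles is finite, except for one detail which is not true as stated there. If $q(0,0)\neq 0$, the reconstruction formula fails at $(x,t)=(0,0)$ along rays in the fourth quadrant, and at $(L,0)$ along rays in the second. We compute the limit in these cases as well.

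The theorem is stated and proved in Section \ref{mainsec}. In Section \ref{examplesec} the construction is checked for constant initial data.

\section{The Main Result}\label{mainsec}
Let $D_1,\dots,D_4$ be the open quadrants, let $[X]_j$ be the $j$th column of a matrix $X$, and let $\sigma_3=\mathrm{diag}(1,-1)$. For a function of $k$ we put $\bar f(k)=\overline{f(\bar k)}$. We also set
$$\theta=kx+2k^2t,\qquad E=e^{2ikL},\qquad \mathcal{D}_n=\Big\{k\in\C:\Big|k-\frac{n\pi}{L}\Big|<\frac{\pi}{4L}\Big\}.$$

Given a smooth function $q_0$ of period $L>0$ and a sign $\lambda=\pm1$, define $a(k)=\mu^{(2)}(0,k)$ and $b(k)=\mu^{(1)}(0,k)$, where
\begin{align}\label{volterra}
\begin{cases}
\mu^{(1)}(x,k)=-\int_x^L e^{2ik(y-x)}q_0(y)\mu^{(2)}(y,k)\,dy,\\[2pt]
\mu^{(2)}(x,k)=1-\lambda\int_x^L \overline{q_0(y)}\mu^{(1)}(y,k)\,dy.
\end{cases}
\end{align}
Let
\begin{align}\label{Gammadef}
\Delta=ae^{-ikL}+\bar a e^{ikL},\qquad
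\Gamma=\frac{\lambda}{2e^{ikL}\bar b}\Big(\bar a e^{ikL}-ae^{-ikL}-i\sqrt{4-\Delta^2}\Big).
\end{align}
This definition presupposes $b\not\equiv0$; for the zero solution one takes $\Gamma=0$ and $m=I$.

The branch cuts of the square root form a closed set $\mathcal{C}$ of real intervals and vertical segments joining the zeros of odd order of $4-\Delta^2$. The set $\mathcal C$ is invariant under conjugation, has connected complement, and lies in $\bigcup_n\mathcal{D}_n$ apart from a bounded piece. The branch is fixed by
\begin{align}\label{branch}
\sqrt{4-\Delta^2}=2\sin(kL)\big(1+O(k^{-1})\big),\qquad k\to\infty,\quad k\notin\textstyle\bigcup_n\mathcal{D}_n.
\end{align}
(See Remark \ref{cutremark} for the existence of these objects.) Let $\Sigma=\R\cup i\R\cup\mathcal{C}$, and obtain $\Sigma_\star$ from $\Sigma$ by removing the branch points and the points of self-intersection. The axes, including any cuts on them, are oriented with $D_1\cup D_3$ on the left. The other cuts may be oriented either way. Subscripts $+$ and $-$ denote boundary values from the left and right.

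With the abbreviations
$$\alpha=a+\lambda\bar bE\Gamma,\qquad \beta=b+\bar aE\Gamma,\qquad d=a-\lambda b\bar\Gamma,$$
define $v$ on $i\R_+$, $\R_+$, $i\R_-$, $\R_-$, away from the cuts, to be respectively
\begin{align}\nonumber
v_1&=\begin{pmatrix}\frac{\alpha-\lambda\beta\bar\Gamma}{d}&-E\Gamma\\[2pt] \frac{\lambda\bar\Gamma}{\alpha d}&\frac{a}{\alpha}\end{pmatrix},&
v_2&=\begin{pmatrix}1-\lambda\Gamma\bar\Gamma&-\frac{\beta}{\bar\alpha}\\[2pt] \frac{\lambda\bar\beta}{\alpha}&\frac{1}{\alpha\bar\alpha}\end{pmatrix},
\\ \label{vdef}
v_3&=\begin{pmatrix}\frac{\bar\alpha-\lambda\bar\beta\Gamma}{\bar d}&-\frac{\Gamma}{\bar\alpha\bar d}\\[2pt] \frac{\lambda\bar\Gamma}{E}&\frac{\bar a}{\bar\alpha}\end{pmatrix},&
v_4&=\begin{pmatrix}\frac{1-\lambda\Gamma\bar\Gamma}{d\bar d}&-\frac{a\Gamma-b}{\bar d}\\[2pt] \frac{\lambda(\bar a\bar\Gamma-\bar b)}{d}&1\end{pmatrix}.
\end{align}
On $\mathcal{C}\cap D_j$, let $v=v^{\cut}_{D_j}$, where
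\begin{align}\nonumber
v^{\cut}_{D_1}&=\begin{pmatrix}\frac{\alpha_+}{\alpha_-}&E(\Gamma_--\Gamma_+)\\0&\frac{\alpha_-}{\alpha_+}\end{pmatrix},&
v^{\cut}_{D_2}&=\begin{pmatrix}1&0\\ \frac{\lambda(\bar\Gamma_--\bar\Gamma_+)}{d_+d_-}&1\end{pmatrix},
\\ \label{vcutdef}
v^{\cut}_{D_3}&=\begin{pmatrix}1&\frac{\Gamma_--\Gamma_+}{\bar d_+\bar d_-}\\0&1\end{pmatrix},&
v^{\cut}_{D_4}&=\begin{pmatrix}\frac{\bar\alpha_-}{\bar\alpha_+}&0\\[2pt] \frac{\lambda(\bar\Gamma_--\bar\Gamma_+)}{E}&\frac{\bar\alpha_+}{\bar\alpha_-}\end{pmatrix}.
\end{align}
On the cuts lying in $i\R_+$, $\R_+$, $i\R_-$, $\R_-$, let $v$ be respectively
\begin{align}\label{vaxisdef}
v^{\cut}_{D_1}v_{1-},\qquad v^{\cut}_{D_1}v_{2-},\qquad v^{\cut}_{D_3}v_{3-},\qquad v^{\cut}_{D_3}v_{4-}.
\end{align}
Finally, let $P$ be the set of poles of $\Gamma$ in $D_1\cup D_3$, let $\bar P$ be its conjugate, and for $p\in P$ put
\begin{align}\label{cdef}
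c_p=(\alpha\bar aE)(p)\res_{k=p}\Gamma\quad\text{if }p\in D_1,\qquad
c_p=(a/\bar d)(p)\res_{k=p}\Gamma\quad\text{if }p\in D_3.
\end{align}

The following is the RH problem of \cite[Theorem 2.1]{DFL2021}. There $\Gamma$, $\Sigma$, and $m$ carry tildes, and the jump matrix $\tilde v$ is our $e^{-i\theta\sigma_3}ve^{i\theta\sigma_3}$.

\begin{RHproblem}\label{RH}
Find a $2\times2$-matrix-valued function $m(x,t,k)$ such that:
\begin{enumerate}[\upshape(i)]
\item $m$ is analytic for $k\in\C\setminus(\Sigma\cup P\cup\bar P)$.
\item $m$ has continuous boundary values on $\Sigma_\star$, and $m_-=m_+e^{-i\theta\sigma_3}ve^{i\theta\sigma_3}$ there.
\item $m$ is bounded near each point of $\Sigma\setminus\Sigma_\star$.
\item For each $p\in P$, the column $[m]_1$ is analytic at $p$, the column $[m]_2$ is analytic at $\bar p$, and the other columns have at most simple poles, with
$$\res_{k=p}\,[m]_2=c_p\,e^{-2i\theta}[m]_1\big|_{k=p},\qquad
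\res_{k=\bar p}\,[m]_1=\lambda\,\overline{c_p}\,e^{2i\theta}[m]_2\big|_{k=\bar p}.$$
\item $m=I+O(k^{-1})$ as $k\to\infty$ outside $\bigcup_n\mathcal{D}_n$.
\end{enumerate}
\end{RHproblem}

\begin{theorem}\label{mainth}
Let $q(x,t)$ be a smooth solution of
\begin{align}\label{NLS}
iq_t+q_{xx}-2\lambda|q|^2q=0
\end{align}
with $q(x+L,t)=q(x,t)$ and $q(x,0)=q_0(x)$. Assume that $\Gamma$ has no poles on $\Sigma$, that is, $\Gamma$ is bounded near each point of $\Sigma$, and that its poles in $D_1\cup D_3$ are simple. Then RH problem \ref{RH} has exactly one solution for every $(x,t)\in[0,L]\times[0,\infty)$, and
\begin{align}\label{recover}
q(x,t)=2i\lim_{k\to\infty}k\,m_{12}(x,t,k)
\end{align}
along every ray $\arg k=\mathrm{const}$ not contained in $\R\cup i\R$, with two exceptions: the limit is $0$ if $(x,t)=(0,0)$ and the ray lies in $D_4$, or if $(x,t)=(L,0)$ and the ray lies in $D_2$.
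\end{theorem}

\begin{proof}
Equation (\ref{NLS}) is the compatibility condition of the system
\begin{align}\label{lax}
\Psi_x=\begin{pmatrix}-ik&q\\ \lambda\bar q&ik\end{pmatrix}\Psi,\qquad
\Psi_t=\begin{pmatrix}-2ik^2-i\lambda|q|^2&2kq+iq_x\\ \lambda(2k\bar q-i\bar q_x)&2ik^2+i\lambda|q|^2\end{pmatrix}\Psi.
\end{align}
Let $\Psi(x,t,k)$ be the solution with $\Psi(0,0,k)=I$. It is entire in $k$, and $\det\Psi=1$. Both coefficient matrices have the symmetry
\begin{align}\label{symm}
X_{11}=\bar X_{22},\qquad X_{21}=\lambda\bar X_{12}.
\end{align}
This symmetry is preserved by products, so $\Psi$ has it too.

\subsection*{The monodromy matrix}
Let $Z(k)=\Psi(L,0,k)$. Then
\begin{align}\label{periodic}
\Psi(x+L,t,k)=\Psi(x,t,k)Z(k),
\end{align}
because both sides solve (\ref{lax}) and agree at $(0,0)$. By (\ref{volterra}), the vector $e^{ik(x-L)}(\mu^{(1)},\mu^{(2)})^T$ solves the $x$-equation at $t=0$ and equals $(0,1)^T$ at $x=L$. Its value at $x=0$ is therefore $[Z^{-1}]_2$. By symmetry,
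$$Z^{-1}=\begin{pmatrix}\bar ae^{ikL}&be^{-ikL}\\ \lambda\bar be^{ikL}&ae^{-ikL}\end{pmatrix},\qquad
Z=\begin{pmatrix}ae^{-ikL}&-be^{-ikL}\\ -\lambda\bar be^{ikL}&\bar ae^{ikL}\end{pmatrix},\qquad a\bar a-\lambda b\bar b=1.$$
The eigenvalues of $Z$ are $\rho^{\pm1}=\frac12(\Delta\pm i\sqrt{4-\Delta^2})$. The definition (\ref{Gammadef}) says that $(\Gamma,1)^T$ is annihilated by the second row of the singular matrix $Z-\rho I$. This row is nonzero wherever $\bar b\neq0$, so
\begin{align}\label{eigen}
Z^{\pm1}\begin{pmatrix}\Gamma\\1\end{pmatrix}=\rho^{\pm1}\begin{pmatrix}\Gamma\\1\end{pmatrix}.
\end{align}

Put $\kappa=e^{ikL}/\rho$. The functions $\kappa^{\pm1}$ are analytic off $\mathcal{C}$ and bounded on bounded sets, and $\kappa_+\kappa_-=E$ on $\mathcal{C}$. Since $\bar\Delta=\Delta$, the normalization (\ref{branch}) makes the square root equal to its own Schwarz conjugate. Hence $\bar\kappa=1/\kappa$. The four scalar equations in (\ref{eigen}) read
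\begin{align}\label{identities}
a\Gamma-b=E\Gamma/\kappa,\qquad \bar d=1/\kappa,\qquad \beta=\kappa\Gamma,\qquad \alpha=\kappa.
\end{align}
We use these identities and their Schwarz conjugates freely, and we write $w=1-\lambda\Gamma\bar\Gamma$.

\subsection*{The function $m$}
Consider the matrices
\begin{align*}
C_1&=\begin{pmatrix}1/\kappa&\kappa\Gamma\\0&\kappa\end{pmatrix},&
C_2&=\begin{pmatrix}1/\kappa&b\\ \lambda\bar\Gamma/\kappa&a\end{pmatrix},\\
C_3&=\begin{pmatrix}\bar a&\kappa\Gamma\\ \lambda\bar b&\kappa\end{pmatrix},&
C_4&=\begin{pmatrix}1/\kappa&0\\ \lambda\bar\Gamma/\kappa&\kappa\end{pmatrix},
\end{align*}
which are meromorphic on $\C\setminus\mathcal{C}$ and have determinant $1$. Let $C=C_j$ in $D_j$, and define
\begin{align}\label{mdef}
m=\Psi\,C\,e^{i\theta\sigma_3}.
\end{align}
Then $\det m=1$. The matrix $C$ has the symmetry (\ref{symm}), and hence so does $m$. Conditions (i) and (iii) are immediate from the assumptions on $\Gamma$. The boundary values on $\Sigma_\star$ are continuous, because from either side $\kappa$ and $\Gamma$ continue analytically across $\Sigma_\star$.

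Since $\Psi$ is entire, the jump relation in (ii) amounts to $C_+^{-1}C_-=v$. Multiplying out gives
\begin{align*}
C_1^{-1}C_2&=\begin{pmatrix}w&-E\Gamma\\ \lambda\bar\Gamma/\kappa^2&a/\kappa\end{pmatrix},&
C_1^{-1}C_4&=\begin{pmatrix}w&-\kappa^2\Gamma\\ \lambda\bar\Gamma/\kappa^2&1\end{pmatrix},\\
C_3^{-1}C_4&=\begin{pmatrix}w&-\kappa^2\Gamma\\ \lambda\bar\Gamma/E&\kappa\bar a\end{pmatrix},&
C_3^{-1}C_2&=\begin{pmatrix}w&-E\Gamma\\ \lambda\bar\Gamma/E&1\end{pmatrix}.
\end{align*}
By (\ref{identities}), these are $v_1,v_2,v_3,v_4$. On $\mathcal{C}$ we find, using $\kappa_+\kappa_-=E$,
\begin{align*}
C_{1+}^{-1}C_{1-}&=\begin{pmatrix}\kappa_+/\kappa_-&E(\Gamma_--\Gamma_+)\\0&\kappa_-/\kappa_+\end{pmatrix},&
C_{2+}^{-1}C_{2-}&=\begin{pmatrix}1&0\\ \lambda(\bar\Gamma_--\bar\Gamma_+)/E&1\end{pmatrix},\\
C_{3+}^{-1}C_{3-}&=\begin{pmatrix}1&E(\Gamma_--\Gamma_+)\\0&1\end{pmatrix},&
C_{4+}^{-1}C_{4-}&=\begin{pmatrix}\kappa_+/\kappa_-&0\\ \lambda(\bar\Gamma_--\bar\Gamma_+)/E&\kappa_-/\kappa_+\end{pmatrix},
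\end{align*}
and these are the matrices (\ref{vcutdef}). On a cut along an axis, with $D_j$ on the left and $D_l$ on the right, the jump is $C_{j+}^{-1}C_{l-}=(C_{j+}^{-1}C_{j-})(C_j^{-1}C_l)_-$, which is (\ref{vaxisdef}). This proves (ii).

At a point $p\in P$, the only singular entry of $C$ is $C_{12}=\kappa\Gamma$. Moreover $\bar b(p)=0$ by (\ref{Gammadef}), so $C_{21}(p)=0$ and
$$\res_{k=p}\,[C]_2=\frac{\kappa(p)}{C_{11}(p)}\Big(\res_{k=p}\Gamma\Big)[C(p)]_1.$$
If $p\in D_1$, comparing residues in $\beta=\kappa\Gamma$ gives $\bar aE=\kappa$ at $p$, so $\kappa/C_{11}=\kappa^2=\alpha\bar aE$ there. If $p\in D_3$, then $a\bar a=1$ at $p$, so $\kappa/C_{11}=\kappa a=a/\bar d$ there. In both cases the coefficient of $[C(p)]_1$ is $c_p$. By (\ref{mdef}) this gives (iv) at $p$, and the symmetry of $m$ gives (iv) at $\bar p$.

\subsection*{The Floquet solution}
Let $\phi=e^{-i\theta}\Psi\,(\Gamma,1)^T$. Fix $T>0$, and let $\Omega=\{|k|\geq R\}\setminus\bigcup_n\mathcal{D}_n$ with $R$ sufficiently large. We claim that $\Gamma$ has no poles in $\Omega$, and that
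\begin{align}\label{claim}
\kappa=1+O(k^{-1}),\qquad \phi_1=\frac{q}{2ik}+O(k^{-2}),\qquad \phi_2=1+O(k^{-1}),
\end{align}
uniformly for $k\in\Omega$ and $(x,t)\in[0,L]\times[0,T]$.

Outside the disks, $E$ stays away from $1$. Hence there is a constant $K$ such that
\begin{align}\label{Kbound}
\max(1,|E|)\leq K|E-1|,\quad\text{or equivalently}\quad |e^{\pm ikL}|\leq2K|\sin(kL)|.
\end{align}
On continuous $L$-periodic functions with the supremum norm, the operator
$$(Gh)(x)=\frac{1}{E-1}\int_x^{x+L}e^{2ik(y-x)}h(y)\,dy$$
thus has norm at most $KL$, and it satisfies $(Gh)_x+2ikGh=h$. Fix $t\in[0,T]$. Two integrations by parts give
$$Gq=\frac{q}{2ik}-\frac{q_x-Gq_{xx}}{(2ik)^2}=\frac{q}{2ik}+O(k^{-2}).$$
On the ball $\|\gamma\|\leq(1+\|q\|)/|k|$, the map $\gamma\mapsto G(q-\lambda\bar q\gamma^2)$ therefore takes values $q/(2ik)+O(k^{-2})$ and has Lipschitz constant $O(k^{-1})$. For large $R$ it is a contraction of this ball. Its fixed point $\gamma$ is $L$-periodic in $x$ and satisfies
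\begin{align}\label{riccati}
\gamma_x+2ik\gamma=q-\lambda\bar q\gamma^2,\qquad \gamma=\frac{q}{2ik}+O(k^{-2}).
\end{align}

By (\ref{riccati}), the vector $\exp\big(\int_0^x(ik+\lambda\bar q\gamma)\,dy\big)(\gamma,1)^T$ solves the $x$-equation at time $t$. It thus equals $\Psi(x,t,k)u$ for some $u\neq0$ independent of $x$. Under $x\mapsto x+L$ it is multiplied by
$$\hat\rho=e^{ikL}\exp\Big(\lambda\int_0^L\bar q\gamma\,dy\Big)=e^{ikL}\big(1+O(k^{-1})\big).$$
By (\ref{periodic}), $Zu=\hat\rho u$, so $\hat\rho$ is $\rho$ or $\rho^{-1}$. Now $\hat\rho-\hat\rho^{-1}$ and $\rho-\rho^{-1}$ are both of the form $2i\sin(kL)(1+O(k^{-1}))$, by (\ref{Kbound}) and (\ref{branch}) respectively. Hence $\hat\rho=\rho\neq\rho^{-1}$, which proves the estimate for $\kappa$.

Since $\rho$ is a simple eigenvalue, (\ref{eigen}) shows that $u$ is proportional to $(\Gamma,1)^T$ whenever $k$ is not a pole of $\Gamma$. In other words,
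$$\phi_1=\gamma\phi_2,\qquad \phi_2\neq0.$$
At $(x,t)=(0,0)$ this says $\Gamma=\gamma$. So $\Gamma$ is bounded on $\Omega$ and has no poles there. The second rows of (\ref{lax}) now become
$$\frac{\partial_x\phi_2}{\phi_2}=\lambda\bar q\gamma,\qquad
\frac{\partial_t\phi_2}{\phi_2}=\lambda\bar q\,(2k\gamma+iq)-i\lambda\bar q_x\gamma.$$
Both right-hand sides are $O(k^{-1})$ by (\ref{riccati}). Integrating from $\phi_2(0,0,k)=1$ gives $\phi_2=1+O(k^{-1})$, and then $\phi_1=\gamma\phi_2$ completes the proof of (\ref{claim}).

\subsection*{The behavior of $m$ at infinity}
Fix $(x,t)$ and take $T>t$. By (\ref{claim}) at $(0,0)$, we have $\Gamma=q_0(0)/(2ik)+O(k^{-2})$ and $w=1+O(k^{-2})$ in $\Omega$. By (\ref{symm}) and (\ref{claim}),
$$\phi^*:=e^{i\theta}\Psi\begin{pmatrix}1\\ \lambda\bar\Gamma\end{pmatrix}=\begin{pmatrix}\bar\phi_2\\ \lambda\bar\phi_1\end{pmatrix}=\begin{pmatrix}1\\0\end{pmatrix}+O(k^{-1}).$$
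We express $[m]_2$ through $\phi$ and $\phi^*$ by means of
$$w\begin{pmatrix}0\\1\end{pmatrix}=\begin{pmatrix}\Gamma\\1\end{pmatrix}-\Gamma\begin{pmatrix}1\\ \lambda\bar\Gamma\end{pmatrix},\qquad
w\begin{pmatrix}b\\a\end{pmatrix}=d\begin{pmatrix}\Gamma\\1\end{pmatrix}-(a\Gamma-b)\begin{pmatrix}1\\ \lambda\bar\Gamma\end{pmatrix}.$$
Together with (\ref{identities}), this gives
\begin{align}\label{column}
[m]_2=\begin{cases}\kappa\phi,&k\in D_1\cup D_3,\\[2pt]
\frac{\kappa}{w}\big(\phi-\varepsilon\Gamma\phi^*\big),&k\in D_2\cup D_4,\end{cases}
\qquad
\varepsilon=\begin{cases}\kappa^{-2}Ee^{-2i\theta},&k\in D_2,\\ e^{-2i\theta},&k\in D_4.\end{cases}
\end{align}
Because $0\leq x\leq L$ and $t\geq0$,
$$|Ee^{-2i\theta}|=e^{2(x-L)\im k+4t\im k^2}\leq1\ \text{ in }D_2,\qquad
|e^{-2i\theta}|=e^{2x\im k+4t\im k^2}\leq1\ \text{ in }D_4.$$
Thus $\varepsilon$ is bounded, and $[m]_2=(0,1)^T+O(k^{-1})$ in $\Omega$. The first column follows by symmetry, so (v) holds and $m$ solves the RH problem.

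Setting $\varepsilon=0$ in $D_1\cup D_3$, we obtain from the first component of (\ref{column})
$$2ik\,m_{12}=q(x,t)-\varepsilon\,q_0(0)+O(k^{-1}),\qquad k\in\Omega.$$
A ray not contained in the axes eventually lies in $\Omega$, and $\varepsilon\to0$ along it, except in the two cases listed in the theorem. In those cases $\varepsilon\to1$ and $q(x,t)=q_0(0)$, so the limit is $0$. This proves (\ref{recover}) together with its exceptions.

\subsection*{Uniqueness}
Let $m'$ be another solution, and put $X=m'm^{-1}$. By (ii) and Morera's theorem, $X$ is analytic across $\Sigma_\star$. By (iii) and $\det m=1$, it is bounded near the isolated points of $\Sigma\setminus\Sigma_\star$, which are therefore removable singularities. At $p\in P$, condition (iv) says that $mN$ and $m'N$ are analytic, where
$$N=\begin{pmatrix}1&-c_pe^{-2i\theta(x,t,p)}/(k-p)\\0&1\end{pmatrix}.$$
Hence $X=(m'N)(mN)^{-1}$ is analytic at $p$. The same argument, with a lower triangular $N$, applies at $\bar p$. So $X$ is entire. By (v), $X-I=O(k^{-1})$ outside the disks $\mathcal{D}_n$, and by the maximum principle also inside them. Liouville's theorem gives $X=I$.
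\end{proof}

\begin{remark}\label{cutremark}
The cuts and the branch (\ref{branch}) are part of the formulation, but their existence also follows from the argument above. The construction of $\hat\rho$ does not involve them. It shows that $-i(\hat\rho-\hat\rho^{-1})$ is an analytic square root of $4-\Delta^2$ on $\Omega$ which satisfies (\ref{branch}). Take $R\in(\Z+\frac12)\pi/L$, so that the components of $\C\setminus\Omega$ are disks centered on $\R$. By the argument principle, each component contains an even number of zeros of $4-\Delta^2$, and the nonreal zeros occur in conjugate pairs. Within each component, join the real zeros of odd order in consecutive pairs, and do the same for the nonreal zeros of odd order on each vertical line. The resulting set $\mathcal{C}$ has the required properties.
\end{remark}

\begin{remark}
The assumptions on the poles of $\Gamma$ were used only for conditions (i)--(iv). Without them, (\ref{mdef}) is still the unique function which satisfies (v) and for which $me^{-i\theta\sigma_3}C^{-1}$ extends to an entire function, and the conclusion about (\ref{recover}) is unchanged. Indeed, for any other such function $m'$, the matrix $m'm^{-1}=(m'e^{-i\theta\sigma_3}C^{-1})\Psi^{-1}$ is entire, and the end of the uniqueness argument applies.
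\end{remark}

\section{Example: Constant initial data}\label{examplesec}
Let $q_0>0$ be constant, so that $q=q_0e^{-2i\lambda q_0^2t}$. This is the example of \cite[Section 3]{DFL2021}. Here
$$\Psi=e^{-i\lambda q_0^2t\sigma_3}e^{(x+2kt)U_0},\qquad U_0=\begin{pmatrix}-ik&q_0\\ \lambda q_0&ik\end{pmatrix}.$$
The eigenvalues of $U_0$ are $\pm ir$, where $r=\sqrt{k^2-\lambda q_0^2}\sim k$ has a single cut joining its two zeros. We find
$$\rho=e^{irL},\qquad \kappa=e^{i(k-r)L},\qquad \Gamma=-\frac{i\lambda(k-r)}{q_0},\qquad w=\frac{2\lambda r(k-r)}{q_0^2}.$$
The function $\Gamma$ is bounded, so Theorem \ref{mainth} applies. Inserting these values in the products $C_j^{-1}C_l$ reproduces the jump matrices computed in \cite{DFL2021}. The Floquet solution is
$$\phi=e^{-i(k-r)(x+2kt)}\begin{pmatrix}\Gamma e^{-i\lambda q_0^2t}\\ e^{i\lambda q_0^2t}\end{pmatrix}.$$
Since $k-r=\lambda q_0^2/(2k)+O(k^{-3})$, we have $\phi_2\to1$ and $2ik\phi_1\to q_0e^{-2i\lambda q_0^2t}$, in agreement with (\ref{claim}).

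The example also shows that the exceptions in Theorem \ref{mainth} cannot be removed. At $(x,t)=(0,0)$ the unique solution is $m=C$, which is lower triangular in $D_4$. At $(x,t)=(L,0)$ and in $D_2$, we have $[m]_2=e^{-ikL}Z(b,a)^T=(0,1)^T$. In both cases $m_{12}$ vanishes identically in the quadrant concerned, although $q(x,t)=q_0\neq0$.

\end{document}
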